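\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ESD}{\operatorname{ESD}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Imc}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Critical tensor covariance via the mean resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

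\begin{document}

\begin{abstract}
  Let $x$ list the products of $d$ distinct variables among $n$ independent
  copies of a standardized random variable with finite fourth moment. Suppose
  that $d^2/n$ has a finite limit and that the number of samples is proportional
  to $\binom nd$. Xie showed that the spectral distribution of the sample
  covariance then converges almost surely to a free compound-Poisson law with
  lognormal jumps. We give a short proof under the same hypotheses. It uses no
  variance bound for general quadratic forms in $x$. The resolvent can be
  replaced by its mean, and permutation symmetry makes the mean a multiple of
  the identity up to a matrix of negligible rank. Only the length of $x$
  remains. This reduction is valid whenever $d=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real random variable $X$ of mean zero, variance one and finite fourth
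moment, and take independent copies $X_1,\ldots,X_n$. Multiplying them $d$ at a
time, with no factor repeated, gives the principal tensor
\[
  x=\Bigl(\prod_{i\in I}X_i\Bigr)_{|I|=d}\in\R^p,
  \qquad p=\binom nd.
\]
Let $S_n$ be the sample covariance of $N$ independent copies of $x$, where
$p/N\to c\in(0,\infty)$. Its empirical spectral distribution (ESD) follows the
Marchenko--Pastur (MP) law~\cite{MP} if $d$ grows slowly. This was shown for
$d^3=o(n)$ by Bryson, Vershynin and Zhao~\cite{BVZ}, and for $d^2=o(n)$ by
Yaskov~\cite{YaskovTensor}.

Xie~\cite[Theorem~2.1]{Xie} found the limit when $d^2/n\to\lambda<\infty$. The
radius $R_n=\|x\|^2/p$ then converges in law to a lognormal variable $R$, and
the Stieltjes transform of the limiting ESD solves
\[
  \frac1{s(z)}+z=\E\frac{R}{1+cRs(z)}.
\]
Most of the work in that proof goes into the estimate
\begin{equation}
  \sup_{\|A\|\le1}
  \E\left|\frac{x^\T Ax}{p}-R_n\frac{\Tr A}{p}\right|^2\longrightarrow0.
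  \label{eq:uniform}
\end{equation}
The diagonal of $A$ is treated through the spectrum of the Johnson graph and the
norms of inclusion matrices. The remaining entries are treated through an
orthogonal expansion adapted to $\E X^3$, followed by several binomial
estimates. An off-diagonal bound of the same order is obtained
in~\cite[Theorem~2.2]{YaskovTensor} by counting quadruples of index sets.

We prove Xie's theorem without \eqref{eq:uniform} and without any of these
computations.

\subsection{Quadratic forms in the mean resolvent}

The spectral argument involves just one quadratic form, $x^\T G_1x$, where $x$
is the first sample and $G_1$ is the resolvent built from the others. Freezing
$G_1$ and treating it as an arbitrary bounded matrix leads to
\eqref{eq:uniform}. We freeze $x$ instead, and establish
\begin{equation}
  \frac{x^\T G_1x}{p}
  \approx\frac{x^\T(\E G_1)x}{p}
  \approx R_n\frac{\Tr\E G_1}{p}.
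  \label{eq:two-steps}
\end{equation}

The first step is the Efron--Stein inequality over the other samples. It calls
only for fourth moments of \emph{linear} forms in $x$. A bound exponential in
$d$ is good enough, because it gets divided by $N$, and
$N\asymp p\ge(n/d)^d$. A short induction gives such a bound.

The second step is symmetry. The $(I,J)$ entry of $\E G_1$ is a function of
$|I\cap J|$. Polynomial interpolation shows that every matrix of this kind is a
multiple of the identity plus a matrix of rank $O(pd/n)$. Since $x$ is
isotropic, the latter is negligible.

\subsection{The radius and the fixed-point equation}

The radius is a normalized elementary symmetric polynomial in the $X_i^2$. For
positive variables, the non-normal limit of such polynomials at order $\sqrt n$
goes back to van Es and Helmers~\cite{vEH}. We follow~\cite{Xie} in comparing
$R_n$ with a product of independent factors, but obtain the comparison directly
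from three second moments.

Given \eqref{eq:two-steps}, the equation for $s$ comes from the usual
leave-one-out identity~\cite{BaiZhou,PajorPastur}, taken in expectation as
in~\cite{YaskovShort}. We work on the negative real axis, where all denominators
are at least one and monotonicity identifies the limit. The almost-sure step and
the uniqueness argument in the upper half-plane are standard;
see~\cite{SilversteinBai} and~\cite[Section~6]{Xie}.

The tools behind \eqref{eq:two-steps} are also classical, and our contribution
is to use them in place of \eqref{eq:uniform}. The moment bound is a version of
Bonami's lemma~\cite{Bonami}, proved by the induction
in~\cite[Section~9.1]{ODonnell}. The rank bound is the dimension count used by
Frankl and Wilson~\cite{FranklWilson} for set systems. Comparing a bilinear form
of the resolvent with its mean, one sample at a time, is common in the study of
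eigenvectors~\cite{BaiMiaoPan}.

For other models, MP laws that do not require concentration of all quadratic
forms were proved by Adamczak~\cite{Adamczak} and
Yaskov~\cite{YaskovSufficient}. Cheng and Mikulincer~\cite{ChengMikulincer} use
permutation and sign symmetry to handle dependent base coordinates below the
critical scale. Xie~\cite{XieRadial} shows that, given a limiting radius, the
version of \eqref{eq:uniform} in probability is equivalent to a spectral limit
theorem for all projections of the samples of one proportional rank. The
unprojected covariance needs less, and it retains the symmetry that we use.

Section~\ref{sec:radius} treats the radius, and Sections~\ref{sec:johnson}
and~\ref{sec:concentration} prove \eqref{eq:two-steps}. The limit is derived in
Sections~\ref{sec:resolvent} and~\ref{sec:main-proof}. Beyond basic probability
and analysis, we quote only the Efron--Stein and McDiarmid inequalities, each
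stated where it is used.

\section{Model and main theorem}
\label{sec:model}

The base variable $X$ is real, does not depend on $n$, and satisfies
\begin{equation}
  \E X=0,\qquad \E X^2=1,\qquad B=\E X^4<\infty.
  \label{eq:base}
\end{equation}
Put $v=B-1\ge0$. Given independent copies $X_1,\ldots,X_n$ and
$I\subseteq[n]$, write $x_I=\prod_{i\in I}X_i$. For $1\le d\le n$, the vector
$x=(x_I)_{|I|=d}$ has dimension $p=\binom nd$, and $\E xx^\T=\Id$. With
independent copies $x^{(1)},\ldots,x^{(N)}$ of $x$, define
\[
  S_n=\frac1N\sum_{\alpha=1}^Nx^{(\alpha)}x^{(\alpha)\T},
  \qquad R_n=\frac{\|x\|^2}{p}.
\]
Both $d$ and $N$ depend on $n$, and $n\to\infty$. The samples for different $n$
may be coupled in any way. The critical regime is
\begin{equation}
  \frac{d^2}{n}\to\lambda\in[0,\infty),
  \qquad c_n:=\frac pN\to c\in(0,\infty).
  \label{eq:critical}
\end{equation}
We always have $d/n\to0$, so we assume $n>2d$ from now on. Then $p\ge n$ and
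$p\ge(n/d)^d$. The Stieltjes transform of a finite measure $\mu$ on $[0,\infty)$
is $s_\mu(z)=\int(y-z)^{-1}\mu(\dd y)$, for $z\in\C\setminus[0,\infty)$.

\begin{theorem}[{Xie~\cite[Theorem~2.1]{Xie}}]
  \label{thm:main}
  Suppose that \eqref{eq:base} and \eqref{eq:critical} hold, and let
  \begin{equation}
    R=\exp\Bigl(\sqrt{\lambda v}\,Z-\frac{\lambda v}{2}\Bigr),
    \qquad Z\sim N(0,1).
    \label{eq:lognormal}
  \end{equation}
  There is a deterministic probability measure $\mu$ on $[0,\infty)$ such that,
  with probability one, $\ESD(S_n)\to\mu$ weakly. For each $z\in\C_+$, the value
  $s_\mu(z)$ is the only solution $s\in\C_+$ of
  \begin{equation}
    1+zs=\E\frac{Rs}{1+cRs},
    \qquad\text{equivalently}\qquad
    \frac1s+z=\E\frac{R}{1+cRs}.
    \label{eq:fixed-point}
  \end{equation}
\end{theorem}

The critical scaling is needed only to find the law of $R$. The rest of the
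argument proves the following statement.

\begin{theorem}[The radius determines the spectrum]
  \label{thm:radial}
  Suppose that \eqref{eq:base} holds, that $d/n\to0$, and that
  $p/N\to c\in(0,\infty)$. If $R_n$ converges in law to a random variable $R$,
  then the conclusions of Theorem~\ref{thm:main} hold with this $R$.
\end{theorem}

\begin{remark}
  Equation \eqref{eq:fixed-point} says that $\mu$ has $\mathcal R$-transform
  $w\mapsto\E[R/(1-cRw)]$. This is the transform of the free compound-Poisson
  law of rate $1/c$ with jumps distributed as $cR$. Its moments, atoms and
  support are described in~\cite[Section~8]{Xie}.
\end{remark}

\section{The radius}
\label{sec:radius}

Write $a=d/n<1/2$ and $\delta_i=X_i^2-1$. Thus $\delta_i\ge-1$, $\E\delta_i=0$
and $\E\delta_i^2=v$. As in~\cite{Xie}, we compare $R_n$ with the positive
variable
\[
  P_n=\prod_{i=1}^n(1+a\delta_i).
\]

\begin{lemma}
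  \label{lem:radius}
  If $d^2/n\to\lambda<\infty$, then $R_n$ converges in law to the variable
  \eqref{eq:lognormal}.
\end{lemma}

\begin{proof}
  For $d$-sets $I$ and $J$, independence gives
  \[
    \E P_n^2=(1+a^2v)^n,\qquad
    \E x_I^2P_n=(1+av)^d,\qquad
    \E x_I^2x_J^2=(1+v)^{|I\cap J|}.
  \]
  In particular $\E R_nP_n=(1+av)^d$. The proportion of $d$-sets that contain a
  given $k$-set is $\prod_{j=0}^{k-1}\frac{d-j}{n-j}\le a^k$. Hence
  \[
    \E x_I^2R_n
    =\frac1p\sum_J\sum_{T\subseteq I\cap J}v^{|T|}
    \le\sum_{T\subseteq I}(av)^{|T|}=(1+av)^d,
  \]
  and so $\E R_n^2\le(1+av)^d$. Since $a\to0$ and $na^2=da\to\lambda$,
  \[
    \E(R_n-P_n)^2\le(1+a^2v)^n-(1+av)^d
    \longrightarrow e^{\lambda v}-e^{\lambda v}=0.
  \]

  It remains to find the limit of $P_n$. Write
  $\log(1+u)=u-u^2/2+u^2\psi(u)$, where $\psi$ is bounded and continuous on
  $[-1/2,\infty)$ and $\psi(0)=0$. Then
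  \[
    \log P_n=a\sum_i\delta_i-\frac{a^2}{2}\sum_i\delta_i^2
    +a^2\sum_i\delta_i^2\psi(a\delta_i).
  \]
  The first term converges in law to $\sqrt{\lambda v}\,Z$ by the central limit
  theorem. The second converges in probability to $-\lambda v/2$ by the law of
  large numbers. The third has $L^1$ norm at most
  $na^2\,\E[\delta_1^2|\psi(a\delta_1)|]$, which tends to zero by dominated
  convergence.
\end{proof}

\section{A rank bound on the Johnson scheme}
\label{sec:johnson}

This section concerns matrices indexed by $d$-sets whose entries depend only on
the size of the intersection. We show that almost all eigenvalues of such a
matrix coincide. There is no need to compute them.

\begin{lemma}
  \label{lem:invariant}
  Let $A_{IJ}=f(|I\cap J|)$ for a real function $f$, and suppose that
  $0\preceq A\preceq\Id$. Then
  \[
    \E\left|\frac{x^\T Ax}{p}-R_n\frac{\Tr A}{p}\right|\le\frac{2d}{n-2d}.
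  \]
\end{lemma}

\begin{proof}
  Let $h$ be the polynomial of degree less than $d$ that agrees with $f$ at
  $0,1,\ldots,d-1$. As $|I\cap J|=d$ only when $I=J$,
  \[
    A=\gamma\,\Id+H,\qquad H_{IJ}=h(|I\cap J|),\qquad\gamma=f(d)-h(d).
  \]
  Substitute $|I\cap J|=\sum_{i\in I}\1_{\{i\in J\}}$ into $h$ and expand. This
  writes each row of $H$ as a linear combination of the vectors
  $(\1_{\{T\subseteq J\}})_J$ with $|T|<d$. For $1\le k\le d$ we have
  $\binom n{k-1}\le\frac d{n-d}\binom nk$, so
  \[
    \rank H\le\sum_{k=0}^{d-1}\binom nk
    \le p\sum_{j\ge1}\Bigl(\frac d{n-d}\Bigr)^j
    =\frac{pd}{n-2d}=:r.
  \]

  Let $\theta_1,\ldots,\theta_p\in[0,1]$ be the eigenvalues of $A$, with
  orthonormal eigenvectors $e_j$ and average $\bar\theta=\Tr A/p$. At most $r$
  of them differ from $\gamma$, so at most $2rp$ ordered pairs have
  $\theta_j\ne\theta_k$. Using $\E(e_j^\T x)^2=1$, we get
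  \begin{align*}
    \E\bigl|x^\T Ax-\bar\theta\|x\|^2\bigr|
     & =\E\Bigl|\sum_j(\theta_j-\bar\theta)(e_j^\T x)^2\Bigr| \\
     & \le\sum_j|\theta_j-\bar\theta|
    \le\frac1p\sum_{j,k}|\theta_j-\theta_k|\le2r.
  \end{align*}
  Now divide by $p$.
\end{proof}

\section{Radial concentration of the resolvent}
\label{sec:concentration}

We begin with the bound for linear forms. The third moment of $X$ appears only
here.

\begin{lemma}
  \label{lem:bonami}
  For every $w\in\R^p$, we have $\E(w^\T x)^4\le(16B)^d\|w\|^4$.
\end{lemma}

\begin{proof}
  Put $K=4\sqrt B\ge4$. It suffices to show that every real multilinear
  polynomial $f=\sum_{I\subseteq[n]}w_Ix_I$ satisfies
  $\|f\|_{L^4}^2\le\sum_IK^{|I|}w_I^2$. We use induction on the number of
  variables, the case of a constant being trivial. Write $f=g+X_nh$, with $g$
  and $h$ multilinear in $X_1,\ldots,X_{n-1}$. Cauchy--Schwarz gives
  $|\E X^3|\le\sqrt B$, and $4\sqrt B\,|gh^3|\le2g^2h^2+2Bh^4$. Therefore
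  \begin{align*}
    \E f^4
     & =\E g^4+6\,\E g^2h^2+4\,\E X^3\,\E gh^3+B\,\E h^4 \\
     & \le\E g^4+8\,\E g^2h^2+3B\,\E h^4
    \le\bigl(\|g\|_{L^4}^2+K\|h\|_{L^4}^2\bigr)^2.
  \end{align*}
  Apply the induction hypothesis to $g$ and $h$.
\end{proof}

Fix $t>0$. For a symmetric matrix $M\succeq t\,\Id$ and a vector $y$, the
Sherman--Morrison formula reads
\[
  D:=M^{-1}-(M+yy^\T)^{-1}=\frac{M^{-1}yy^\T M^{-1}}{1+q},
  \qquad q=y^\T M^{-1}y\ge0.
\]
Together with $y^\T M^{-2}y\le q/t$, it gives, for every vector $u$,
\begin{gather}
  0\le u^\T Du\le(u^\T M^{-1}y)^2, \label{eq:sm-form}\\
  0\le\Tr D\le1/t, \label{eq:sm-trace}\\
  y^\T(M+yy^\T)^{-1}y=\frac q{1+q}. \label{eq:sm-self}
\end{gather}
We use these with $y=x^{(\alpha)}/\sqrt N$.

Let $G=(S_n+t\,\Id)^{-1}$. Subscripts on $G$ list samples deleted from the sum
defining $S_n$; the factor $1/N$ is kept. All these matrices lie between $0$ and
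$t^{-1}\Id$. Take $x=x^{(1)}$, which is independent of $G_1$, and set
\[
  Q_n=\frac{x^\T G_1x}{p},\qquad m_n=\frac{\E\Tr G_1}{p}\in[0,1/t].
\]

\begin{proposition}
  \label{prop:key}
  Under \eqref{eq:base},
  \[
    \E|Q_n-m_nR_n|
    \le\frac1{t^2}\sqrt{\frac{(16B)^d}{N}}+\frac{2d}{t(n-2d)}.
  \]
  If $d/n\to0$ and $p/N\to c$, the right side tends to zero.
\end{proposition}

\begin{proof}
  \emph{Passing to the mean.} Let $F$ be a bounded function of finitely many
  independent arguments, and let $F_\alpha$ be any bounded function of the
  arguments other than the $\alpha$th. The Efron--Stein
  inequality~\cite[Theorem~3.1]{BLM} states that
  $\Var F\le\sum_\alpha\E(F-F_\alpha)^2$.

  For a deterministic vector $u$, take $F=u^\T G_1u$ and
  $F_\alpha=u^\T G_{1,\alpha}u$, where $2\le\alpha\le N$. The vector
  $G_{1,\alpha}u$ is independent of $x^{(\alpha)}$ and has length at most
  $\|u\|/t$. By \eqref{eq:sm-form} and Lemma~\ref{lem:bonami},
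  \[
    \Var(u^\T G_1u)
    \le\frac1{N^2}\sum_{\alpha=2}^N\E\bigl(u^\T G_{1,\alpha}x^{(\alpha)}\bigr)^4
    \le\frac{(16B)^d\|u\|^4}{Nt^4}.
  \]
  Condition on $x$ and apply this with $u=x$. Since $\E\|x\|^2=p$, the
  conditional Cauchy--Schwarz inequality yields
  \begin{equation}
    \E\left|Q_n-\frac{x^\T(\E G_1)x}{p}\right|
    \le\frac1{t^2}\sqrt{\frac{(16B)^d}{N}}.
    \label{eq:step-one}
  \end{equation}

  \emph{Symmetry of the mean.} Relabeling the base variables of every sample by
  one permutation $\sigma$ of $[n]$ preserves the joint law of the samples. It
  conjugates $G_1$ by the induced permutation of $d$-sets. Hence
  $(\E G_1)_{\sigma I,\sigma J}=(\E G_1)_{IJ}$. Two ordered pairs of $d$-sets
  with the same intersection size are related by some $\sigma$, so
  Lemma~\ref{lem:invariant} applies to $A=t\,\E G_1$. It gives
  \begin{equation}
    \E\left|\frac{x^\T(\E G_1)x}{p}-m_nR_n\right|\le\frac{2d}{t(n-2d)}.
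    \label{eq:step-two}
  \end{equation}

  Adding \eqref{eq:step-one} and \eqref{eq:step-two} proves the bound. For the
  last assertion, $p\ge(n/d)^d$ gives $(16B)^d/N\le c_n(16Bd/n)^d$, which tends
  to zero because $d\ge1$ and $d/n\to0$.
\end{proof}

\section{Resolvent analysis on the negative axis}
\label{sec:resolvent}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
  \emph{The equation at $z=-t$.} Fix $t>0$. The identity $S_nG=\Id-tG$ gives
  $p-t\Tr G=N^{-1}\sum_\alpha x^{(\alpha)\T}Gx^{(\alpha)}$. The summands have
  the same law, and \eqref{eq:sm-self} applies to the first one with
  $q=c_nQ_n$. Thus
  \[
    1-t\,\frac{\E\Tr G}{p}=\E\frac{Q_n}{1+c_nQ_n}.
  \]
  By \eqref{eq:sm-trace}, $\E\Tr G/p$ is within $1/(pt)$ of $m_n$. The function
  $y\mapsto y/(1+c_ny)$ is $1$-Lipschitz on $[0,\infty)$, so
  Proposition~\ref{prop:key} implies
  \[
    1-tm_n=\E\frac{m_nR_n}{1+c_nm_nR_n}+o(1).
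  \]
  Suppose $m_n\to m$ along a subsequence. The variable under the expectation is
  bounded by $1/c_n$ and converges in law along that subsequence, so
  \begin{equation}
    1-tm=\E\frac{mR}{1+cmR}.
    \label{eq:real-equation}
  \end{equation}
  As functions of $m\ge0$, the left side is strictly decreasing and the right
  side is nondecreasing. The bounded sequence $(m_n)$ therefore has a single
  limit point $m(t)\in[0,1/t]$, and $\E\Tr G/p\to m(t)$. As $t\to\infty$, we
  have $m(t)\to0$, and bounded convergence in \eqref{eq:real-equation} gives
  $t\,m(t)\to1$.

  \emph{Almost-sure convergence.} Suppose that changing any one of $N$
  independent arguments changes a function $F$ by at most $b$. McDiarmid's
  inequality~\cite[Theorem~6.2]{BLM} states that
  $\Pp(|F-\E F|>\eps)\le2\exp(-2\eps^2/(Nb^2))$. By \eqref{eq:sm-trace},
  $\Tr G$ lies in $[\Tr G_\alpha-1/t,\Tr G_\alpha]$ whatever the value of
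  $x^{(\alpha)}$. So we may take $F=\Tr G/p$ and $b=1/(pt)$. The resulting bound
  $2\exp(-2\eps^2t^2c_np)$ is summable in $n$, since $p\ge n$. By
  Borel--Cantelli, almost surely
  \[
    s_{\ESD(S_n)}(-t)=\frac{\Tr G}{p}\longrightarrow m(t)
    \qquad\text{for all rational }t>0.
  \]

  On this event, let $\mu$ be a vague limit point of $\ESD(S_n)$ on
  $[0,\infty)$. Since $y\mapsto(y+t)^{-1}$ vanishes at infinity,
  $s_\mu(-t)=m(t)$ for rational $t>0$. By the identity theorem and Stieltjes
  inversion, these values determine $\mu$. The limit point is thus unique and
  deterministic. Its total mass is $\lim_{t\to\infty}t\,m(t)=1$, so
  $\ESD(S_n)\to\mu$ weakly.

  \emph{Continuation to $\C_+$.} The transform $s_\mu$ is positive on
  $(-\infty,0)$ and nonreal off the real axis. It therefore maps
  $\C\setminus[0,\infty)$ into $U=\C\setminus(-\infty,0]$. For $s\in U$ and
  $r\ge0$,
  \[
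    |1+crs|\ge|s|\operatorname{dist}\bigl(1/s,(-\infty,0]\bigr)>0.
  \]
  Hence the random variable
  \[
    \xi(s)=\frac{Rs}{1+cRs}=\frac1c\Bigl(1-\frac1{1+cRs}\Bigr)
  \]
  is bounded, locally uniformly in $s\in U$, and $\E\xi(s)$ is holomorphic on
  $U$. By \eqref{eq:real-equation}, the identity $1+zs_\mu(z)=\E\xi(s_\mu(z))$
  holds at negative rational $z$. It extends to the connected domain
  $\C\setminus[0,\infty)$. For $z\in\C_+$ we have $s_\mu(z)\in\C_+$, so
  $s_\mu(z)$ is a solution of \eqref{eq:fixed-point} in $\C_+$.

  \emph{Uniqueness in $\C_+$.} Fix $z\in\C_+$. If $s\in\C_+$ solves
  \eqref{eq:fixed-point}, the imaginary part of the second form of that
  equation is
  \[
    \Imc z=\frac{\Imc s}{|s|^2}\bigl(1-c\,\E|\xi(s)|^2\bigr).
  \]
  Thus $c\,\E|\xi(s)|^2<1$. For two solutions $s,s'\in\C_+$, the difference of
  the equations is
  \[
    0=\frac{s-s'}{ss'}\bigl(1-c\,\E[\xi(s)\xi(s')]\bigr).
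  \]
  The last factor is nonzero by Cauchy--Schwarz, so $s=s'$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Condition \eqref{eq:critical} implies $d/n\to0$ and $p/N\to c$. By
  Lemma~\ref{lem:radius}, $R_n$ converges in law to the variable
  \eqref{eq:lognormal}. Theorem~\ref{thm:radial} now applies.
\end{proof}

\section{Two remarks}

Theorem~\ref{thm:radial} also applies when $\sqrt n\ll d\ll n$. If $v=0$, then
$R_n=1$ and the limit is MP, as proved by Yaskov~\cite{YaskovRemark}. If $v>0$,
the limit is the point mass at zero. To see this, let $R_{n,k}$ be the radius at
degree $k=\lceil\sqrt{Ln}\rceil$, with $L>0$ fixed. For large $n$ we have
$k\le d$, and Maclaurin's inequality gives $R_n\le R_{n,k}^{d/k}$. By
Lemma~\ref{lem:radius}, for $0<\eps<1$,
\[
  \limsup_n\Pp(R_n>\eps)
  \le\limsup_n\Pp(R_{n,k}>\eps)
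  \le\Pp\bigl(e^{\sqrt{Lv}\,Z-Lv/2}\ge\eps\bigr).
\]
Letting $L\to\infty$ shows that $R=0$, and \eqref{eq:fixed-point} becomes
$s=-1/z$. Xie~\cite[Section~9]{Xie} also asks what normalization is appropriate
in this range. We do not address that question.

Our argument uses permutation invariance in an essential way, and it does not
reprove the uniform estimate \eqref{eq:uniform}. That estimate remains the
relevant one when the samples are first multiplied by an arbitrary deterministic
projection, as in~\cite{XieRadial}.

\end{document}
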